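\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\Zy}{\mathscr{C}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\Had}[1]{\langle #1\rangle}
\newcommand{\Zad}[1]{\{#1\}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title{Canonical Coordinates for $C^1$ Vector Fields: A Proof by Linear ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given finitely many $C^1$ vector fields whose commutators are linear combinations of the fields themselves, a theorem of Stovall and Street describes their size and regularity in canonical coordinates, with bounds that are invariant under $C^2$ diffeomorphisms. We give a short, self-contained proof of this theorem. In place of a singular nonlinear ODE for the vector fields, we use a linear ODE for the differential of the chart, which is solved by an explicit series. Injectivity of the chart follows from Brouwer's fixed point theorem. As a by-product, the radius of the chart is explicit and does not depend on any derivative of the structure functions.
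\end{abstract}

\tableofcontents

\section{Introduction}

Consider $C^1$ vector fields $X_1,\ldots,X_q$ on a $C^2$ manifold, with $[X_j,X_k]=\sum_l c_{j,k}^lX_l$. Fix a point $x_0$, and suppose $X_1(x_0),\ldots,X_n(x_0)$ is a basis for the span of $X_1(x_0),\ldots,X_q(x_0)$. The canonical coordinates at $x_0$ are given by
\[
\Phi(t)=e^{t_1X_1+\cdots+t_nX_n}x_0 .
\]
To use $\Phi$ as a scaling map in analysis, one must answer two questions.
\begin{enumerate}[(i)]
\item On how large a ball is $\Phi$ a chart, and which Carnot--Carath\'eodory balls does it cover?
\item How are the H\"older and Zygmund norms of $\Phi^*X_j$ controlled by those of the $c_{j,k}^l$?
\end{enumerate}
Stovall and Street \cite[Theorem 4.7]{SS} answered both, with constants that do not refer to any given coordinate system. This paper gives a simpler proof of their theorem, which is stated as Theorem \ref{thm:main}. The following familiar case is our model.

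\begin{example}\label{ex:lie}
Let $X_1,\ldots,X_n$ be a basis of left invariant vector fields on a Lie group. In this basis, the matrix of $d\Phi(t)$ is
\[
Q(t)=\sum_{k\ge 0}\frac{(-\operatorname{ad}(t_1X_1+\cdots+t_nX_n))^k}{(k+1)!},
\]
and the vector fields $\Phi^*X_j$ are the columns of $Q^{-1}$. Their size and regularity can be read off from the series.
\end{example}

Questions (i) and (ii) go back to Nagel, Stein, and Wainger \cite{NSW}, who treated smooth vector fields using the Campbell--Hausdorff formula. Tao and Wright \cite[Section 4]{TW} replaced that formula with an ODE: if $\Phi^*X_j=\partial_j+\sum_kA_{jk}\partial_k$, then in polar coordinates
\begin{equation}\label{eq:riccati}
\partial_r(rA)=-A^2-CA-C,
\end{equation}
where $C$ is built from the $c_{j,k}^l\circ\Phi$. This approach was developed by Street \cite{S}, by Montanari and Morbidelli \cite{MM1} for $C^1$ vector fields, and in its invariant form in \cite{SS}. The later quantitative results of Street \cite{SII,SIII} and of Street and Yao \cite{SY} build on \cite{SS}, and we know of no other proof of the full theorem. Our proof differs from the one in \cite{SS} as follows.

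\begin{enumerate}[(a)]
\item We never use \eqref{eq:riccati}. The matrix $Q$ of $d\Phi$ solves a linear ODE along rays, so the series in Example \ref{ex:lie} survives as a time-ordered series (Lemma \ref{lem:dPhi}). This is an identity for $d\Phi$ itself, valid before $\Phi$ is known to be a chart, and it is estimated term by term. It replaces the smoothing argument, the existence and regularity theory for \eqref{eq:riccati}, and the continuation argument which identifies the solution with $\Phi^*X_j$ \cite[Sections 9.1 and 9.3.1]{SS}.
\item One linear transport identity (Lemma \ref{lem:transport}) handles linearly dependent vector fields. It replaces the calculus of quotients of wedge products and the nonlinear differential inequality of \cite[Sections 5 and 9.3.2]{SS}. Together with (a), it also gives a short construction of the leaf through $x_0$.
\item Injectivity of $\Phi$ follows from Brouwer's theorem and a bound in the supremum norm. This replaces the quantitative inverse function theorem of \cite[Section 9.2]{SS}, and removes the $C^1$ norms of the $c_{j,k}^l$ from the radius of the chart.
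\item All comparisons between norms defined by vector fields are cases of one lemma (Lemma \ref{lem:transfer}), and the H\"older and Zygmund estimates are proved together.
\end{enumerate}

Several ingredients are not new. The linear equation in (a) is the classical equation for the Maurer--Cartan forms in polar coordinates (see \cite[p.~155]{Ch} and \cite[Chapter I, \S8]{He}), and its solution is a Peano--Baker series. The identity in (b) is the one behind the integrability theorems of Hermann \cite{Her} and Lobry \cite{Lo}. The reduction of injectivity to the absence of short closed orbits is due to Tao and Wright. From \cite{SS} we take the definitions, the induction which alternates between the regularity of the chart and of $c_{j,k}^l\circ\Phi$, and the arguments credited in Section \ref{sec:revisited}. Our contribution is to show that the linear theory suffices for the whole theorem.

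No result of \cite{SS} is assumed. We use without proof the inverse function theorem, Brouwer's fixed point theorem, and the standard theorems on existence, uniqueness, and $C^1$ dependence on initial values and parameters for ODEs which are $C^1$ in space and bounded and measurable in time.

\section{Function Spaces}\label{sec:spaces}

We recall the norms of \cite[Section 2]{SS}. Functions may be matrix valued, in which case $|\cdot|$ is the operator norm. $C(N)$ is the space of bounded continuous functions on $N$, with norm $\|\cdot\|_\infty$. Saying that a norm is finite includes saying that the derivatives in it exist and are continuous. We take $0\in\N$, and $B^n(R)$ is the open ball of radius $R$ about $0\in\R^n$.

\subsection{Function Spaces on Euclidean Space}

On a ball $\Omega\subset\R^n$, put
\begin{align*}
\|f\|_{C^{0,s}}&=\|f\|_\infty+\sup_{x\neq y}|x-y|^{-s}|f(x)-f(y)|, && s\in[0,1],\\
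\|f\|_{\Zy^{s}}&=\|f\|_{C^{0,s/2}}+\sup_{h\neq0,\ x,\,x+2h\in\Omega}|h|^{-s}|f(x+2h)-2f(x+h)+f(x)|, && s\in(0,1].
\end{align*}
For $m\in\N$, the norms of $C^{m,s}$ and $\Zy^{m+s}$ are the sums of these norms of $\partial^\alpha f$ over $|\alpha|\le m$.

\subsection{Function Spaces on Manifolds}

Let $W=(W_1,\ldots,W_p)$ be a list of $C^1$ vector fields on a $C^2$ manifold $N$. We view $W(x)$ as the linear map $\R^p\to T_xN$ with columns $W_j(x)$, so that $Wa=\sum_ja_jW_j$. A \emph{$W$-curve with control $a\in L^\infty$} is an absolutely continuous curve with $\gamma'=W(\gamma)a$ almost everywhere. The ball $B_W(x,\delta)$ is the set of endpoints of $W$-curves on $[0,1]$ which start at $x$ and have $\|a\|_\infty<\delta$. The associated distance is $\rho_W(x,y)=\inf\{\delta:y\in B_W(x,\delta)\}$.

For $s\in(0,1]$ and $h>0$, let $\sP_{W,s/2}(h)$ be the set of $W$-curves on $[0,2h]$ with a control satisfying $\sum_j\|a_j\|_{C^{0,s/2}([0,2h])}^2<1$. Put
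\begin{align*}
\|f\|_{C_W^{0,s}}&=\|f\|_\infty+\sup_{x\neq y}\rho_W(x,y)^{-s}|f(x)-f(y)|, && s\in[0,1],\\
\|f\|_{\Zy_W^{s}}&=\|f\|_{C_W^{0,s/2}}+\sup_{h>0,\ \gamma\in\sP_{W,s/2}(h)}h^{-s}|f(\gamma(2h))-2f(\gamma(h))+f(\gamma(0))|, && s\in(0,1].
\end{align*}
Derivatives are taken along flows: $W_jf(x)=\frac{d}{dr}\big|_{r=0}f(e^{rW_j}x)$. The norms of $C^m_W$, $C_W^{m,s}$, and $\Zy_W^{m+s}$ are the sums, over all words $W^\alpha$ of length at most $m$ in $W_1,\ldots,W_p$, of the norms of $W^\alpha f$ in $C$, $C_W^{0,s}$, and $\Zy_W^s$, respectively. For negative indices the conventions are
\[
C_W^{m,s}=C\quad(m<0),\qquad \Zy_W^s=C_W^{0,(s+1)/2}\quad(-1<s\le0),\qquad \Zy_W^s=C\quad(s\le-1).
\]

These formulas also define norms on a ball $B_W(x,\delta)$, whether or not it is a manifold, and restriction to a smaller ball does not increase them. We compute them using curves which stay in the ball. Allowing all curves in $N$ gives larger norms, and Theorem \ref{thm:main} for that convention follows from the one we prove.

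\section{The Main Result}

Let $X=(X_1,\ldots,X_q)$ be $C^1$ vector fields on a $C^2$ manifold $\fM$. Fix $x_0\in\fM$ and $\xi,\zeta\in(0,1]$. Give $M=B_X(x_0,\xi)$ the topology of $\rho_X$, and assume that on $M$
\begin{equation}\label{eq:structure}
[X_j,X_k]=\sum_{l=1}^qc_{j,k}^lX_l,\qquad c_{j,k}^l\in C(M).
\end{equation}
Let $n$ be the rank of $X(x_0)$; we leave aside the trivial case $n=0$. The next result is known (see \cite[Proposition 3.1]{SS}, and \cite{MM2} for Lipschitz vector fields). We prove it in Appendix \ref{app}.

\begin{prop}\label{prop:leaf}
$M$ has a unique $C^2$ manifold structure, compatible with its topology, for which $M\hookrightarrow\fM$ is a $C^2$ immersion. It has dimension $n$, and $X_1,\ldots,X_q$ are $C^1$ vector fields on $M$ which span each tangent space.
\end{prop}

An $X$-curve of $\fM$ which lies in $M$ is continuous for $\rho_X$, so it is also an $X$-curve of the manifold $M$.

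For $J\in\{1,\ldots,q\}^n$ write $\bigwedge X_J=X_{j_1}\wedge\cdots\wedge X_{j_n}$. At $y\in M$ these products lie in the line $\bigwedge^nT_yM$, so their quotients are real numbers. Let $J_0=(1,\ldots,n)$ and write $V=(X_1,\ldots,X_n)$ for the list $X_{J_0}$. We assume the vector fields are ordered so that
\begin{equation}\label{eq:zeta}
\textstyle\bigwedge X_{J_0}(x_0)\ne0,\qquad \displaystyle\max_J\left|\frac{\bigwedge X_J(x_0)}{\bigwedge X_{J_0}(x_0)}\right|\le\zeta^{-1}.
\end{equation}
Say that $V$ satisfies $\sC(z,\delta,O)$ if, for each $t\in B^n(\delta)$, the curve $e^{rVt}z$ exists and lies in $O$ for $0\le r\le1$. We fix $\eta,\delta_0>0$ with the following properties.
\begin{itemize}
\item $V$ satisfies $\sC(x_0,\eta,\fM)$. Thus $\Phi(t)=e^{Vt}x_0$ is defined on $B^n(\eta)$.
\item Suppose $0<\delta\le\delta_0$, $z\in B_V(x_0,\xi)$, $V(z)$ is injective, and $V$ satisfies $\sC(z,\delta,B_V(x_0,\xi))$. Then the only $t\in B^n(\delta)$ with $e^{Vt}z=z$ is $t=0$.
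\end{itemize}

In the next two definitions, all norms are over $B_V(x_0,\xi)$.

\begin{defn}
A constant is \emph{$0$-admissible} if it depends only on upper bounds for $q$, $\zeta^{-1}$, $\xi^{-1}$, and the norms $\|c_{j,k}^l\|_\infty$.
\end{defn}

\begin{defn}\label{def:adm}
An \emph{$\Had{m_1,m_2,s}$-admissible} constant may depend, in addition, on upper bounds for $m_1$, $m_2$, the $C_V^{m_1,s}$ norms of those $c_{j,k}^l$ with $j,k\le n$, and the $C_V^{m_2,s}$ norms of all the $c_{j,k}^l$. An \emph{$\Zad{s_1,s_2}$-admissible} constant is defined likewise with the norms of $\Zy_V^{s_1}$ and $\Zy_V^{s_2}$; it may depend on $s_1$, $s_2$, and an upper bound for $\eta^{-1}$.
\end{defn}

A subscript on $\lesssim$ or $\approx$ gives the type of the implicit constant. Each estimate is asserted under the hypothesis that the norms on which its constant depends are finite.

\begin{thm}[Stovall--Street]\label{thm:main}
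There is a $0$-admissible $\chi\in(0,\xi]$ for which the following hold, with $U=B_V(x_0,\chi)$.
\begin{enumerate}[label=(\alph*),series=main]
\item\label{a} $\bigwedge X_{J_0}$ does not vanish on $U$.
\item\label{b} $\max_J\left|\bigwedge X_J(y)/\bigwedge X_{J_0}(y)\right|\approx_01$ for $y\in U$.
\item\label{c} For $0<\chi'\le\chi$, $B_V(x_0,\chi')$ is open in $M$, and so is a submanifold.
\end{enumerate}
Now suppose also that $c_{j,k}^l\in C^1_V(B_V(x_0,\xi))$ for $j,k\le n$ and $l\le q$. Put
\[
\eta_1=\tfrac17\min\{\chi,\eta,\delta_0\},\qquad \kappa=\frac{\zeta}{3q},\qquad \xi_1=\kappa\eta_1,\qquad\xi_2=\kappa^2\eta_1,\qquad\Omega=B^n(\eta_1).
\]
\begin{enumerate}[resume*=main]
\item\label{d} $\Phi(\Omega)$ is open in $U$, and so is a submanifold of $M$.
\item\label{e} $\Phi:\Omega\to\Phi(\Omega)$ is a $C^2$ diffeomorphism.
\item\label{f} $B_X(x_0,\xi_2)\subseteq B_V(x_0,\xi_1)\subseteq\Phi(\Omega)\subseteq B_V(x_0,\chi)\subseteq B_X(x_0,\xi)$.
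\end{enumerate}
Let $Y_j=\Phi^*X_j$, and define $A$ by $Y_j=\partial_j+\sum_kA_{jk}\partial_k$ for $j\le n$. Below, H\"older estimates hold for $m\in\N$ and $s\in[0,1]$, Zygmund estimates hold for $s>0$, and norms are over $\Omega$ unless indicated.
\begin{enumerate}[resume*=main]
\item\label{g} $A(0)=0$ and $|A|\le\frac12$ on $\Omega$.
\item\label{h} For $j\le q$, $\|Y_j\|_{C^{m,s}}\lesssim_{\Had{m,m-1,s}}1$ and $\|Y_j\|_{\Zy^s}\lesssim_{\Zad{s,s-1}}1$.
\item\label{i} For $n<k\le q$, $Y_k=\sum_{l\le n}b_k^lY_l$, where $b_k^l\in C^1(\Omega)$ and
\[
\|b_k^l\|_{C^{m,s}}\lesssim_{\Had{m-1,m-1,s}}1,\qquad\|b_k^l\|_{\Zy^s}\lesssim_{\Zad{s-1,s-1}}1.
\]
\item\label{j} For $j,k\le n$, $[Y_j,Y_k]=\sum_{l\le n}\tilde c_{j,k}^lY_l$, where
\[
\|\tilde c_{j,k}^l\|_{C^{m,s}}\lesssim_{\Had{m,m-1,s}}1,\qquad\|\tilde c_{j,k}^l\|_{\Zy^s}\lesssim_{\Zad{s,s-1}}1.
\]
\item\label{k} For $f\in C(\Omega)$, with $\Had{m-1,m-2,s}$-admissible and $\Zad{s-1,s-2}$-admissible constants, respectively,
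\[
\|f\|_{C^{m,s}}\approx\|f\|_{C^{m,s}_{Y_{J_0}}}\approx\|f\|_{C^{m,s}_Y},\qquad
\|f\|_{\Zy^s}\lesssim\|f\|_{\Zy^s_{Y_{J_0}}}\approx\|f\|_{\Zy^s_Y}\lesssim\eta_1^{-1}\|f\|_{\Zy^s}.
\]
\item\label{l} For $f\in C(U)$,
\[
\|f\circ\Phi\|_{C^{m,s}}\lesssim_{\Had{m-1,m-2,s}}\|f\|_{C_V^{m,s}(U)},\qquad
\|f\circ\Phi\|_{\Zy^s}\lesssim_{\Zad{s-1,s-2}}\|f\|_{\Zy_V^s(U)}.
\]
\end{enumerate}
\end{thm}

\begin{rmk}
The items are lettered as in \cite[Theorem 4.7]{SS}. There $\eta_1,\xi_1,\xi_2$ are only claimed to be ``$1$-admissible'', which allows dependence on the $C^1$ norms of the $c_{j,k}^l$ as well as on $\eta$, $\delta_0$, and $0$-admissible constants. The radii above are in particular $1$-admissible.
\end{rmk}

\subsection{More on the constants}

In \cite{SS}, the Zygmund part of \ref{k} is stated for $s>2$ and without the factor $\eta_1^{-1}$. The proof there absorbs the dependence on $\eta_1$ by counting $\eta_1$ as $\Zad{s-1,s-2}$-admissible. With the same convention, \ref{k} contains that statement. The convention lets the constant depend on $\delta_0$, which is not listed in the definition of such constants in \cite{SS}, or in Definition \ref{def:adm}. We display the factor because some dependence on $\delta_0$ is unavoidable in this one inequality.

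\begin{example}
Let $\fM=\R/\epsilon\Z$ with $0<\epsilon<1$, $q=1$, and $X_1=\partial_x$. We may take $c_{1,1}^1=0$, $\xi=\zeta=\eta=1$, and $\delta_0=\epsilon$. If $\Phi$ is injective on $(-R,R)$, then $R\le\epsilon/2$ and $Y_1=\partial_t$. On this interval $f(t)=t^3$ has $\|f\|_{\Zy^3}\lesssim R^{1/2}$. With $h=R^{2/3}$, the curve $\gamma(r)=r^{3/2}/4$ belongs to $\sP_{Y,1/2}(h)$, and testing $f''$ on it gives $\|f\|_{\Zy^3_Y}\gtrsim R^{1/3}$. The ratio of the two norms is unbounded as $\epsilon\to0$.
\end{example}

\section{Function Spaces, revisited}\label{sec:revisited}

To treat both kinds of spaces at once, fix one of the following two scales, indexed by $m\in\Z$:
\[
\text{(H)}\quad\|f\|_{m,W}=\|f\|_{C_W^{m,\sigma}},\quad\sigma\in[0,1];\qquad\qquad
\text{(Z)}\quad\|f\|_{m,W}=\|f\|_{\Zy_W^{m+\sigma}},\quad\sigma\in(0,1].
\]
In either scale the norms increase with $m$, and they equal $\|f\|_\infty$ for $m\le-2$. Also,
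\begin{equation}\label{eq:rec}
\|f\|_{m,W}=\|f\|_{0,W}+\sum_j\|W_jf\|_{m-1,W},\qquad m\ge1.
\end{equation}
In (Z), $\|\cdot\|_{-1,W}$ is the norm of $C_W^{0,\sigma/2}$, and we write $\sP_W(h)=\sP_{W,\sigma/2}(h)$. Note that
\begin{equation}\label{eq:speed}
\rho_W(\gamma(r),\gamma(r'))\le|r-r'|,\qquad\gamma\in\sP_W(h).
\end{equation}

In this section, every list of vector fields spans each tangent space. The chain rule is then available, because a continuous $f$ for which all $W_jf$ exist and are continuous is $C^1$. Indeed, suppose $W_1(x),\ldots,W_d(x)$ is a basis of $T_xN$. Then $\Theta(t)=e^{t_dW_d}\cdots e^{t_1W_1}x$ is a $C^1$ chart near $t=0$, and integrating along its $d$ arcs gives $f(\Theta(t))=f(x)+\sum_jt_jW_jf(x)+o(|t|)$. So $f$ is differentiable, and $df(W_j)=W_jf$ is continuous.

The first lemma is standard; compare \cite[Lemma 8.1 and Proposition 8.3]{SS}.

\begin{lemma}\label{lem:algebra}
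Let $m\in\Z$, and write $\|\cdot\|_m=\|\cdot\|_{m,W}$. With constants depending only on $m$ and $p$:
\begin{enumerate}[(i)]
\item $\|f\|_m\lesssim\|f\|_{m-1}+\sum_j\|W_jf\|_{m-1}$ for every $C^1$ function $f$.
\item $\|fg\|_m\lesssim\|f\|_m\|g\|_m$.
\item If $g=f^{-1}$ is the pointwise inverse of $f$, then $\|g\|_m$ is bounded in terms of $m$, $p$, $\|f\|_m$, and $\|g\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $m\ge1$, (i) follows from \eqref{eq:rec}. For $m\le0$, let $K=\|f\|_\infty+\sum_j\|W_jf\|_\infty$. Integrating along curves gives $|f(x)-f(y)|\le2K\min\{1,\rho_W(x,y)\}\le2K\rho_W(x,y)^\theta$ for every $\theta\in[0,1]$. With \eqref{eq:speed}, this gives $\|f\|_0\lesssim K$, and (i) follows.

For $m\le0$, (ii) follows from \eqref{eq:speed} and the identities
\begin{align*}
f_1g_1-f_0g_0&=(f_1-f_0)g_1+f_0(g_1-g_0),\\
f_2g_2-2f_1g_1+f_0g_0&=(f_2-2f_1+f_0)g_2+2(f_1-f_0)(g_2-g_1)+f_0(g_2-2g_1+g_0).
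\end{align*}
Here subscripts denote values at two points in the first line, and at $\gamma(0),\gamma(h),\gamma(2h)$ in the second. If $g=f^{-1}$, the left sides vanish. Multiplying on the left by $g_0$ and solving for the last term then gives (iii) for $m\le0$. For $m\ge1$, both (ii) and (iii) follow by induction from \eqref{eq:rec}, the product rule, and $W_j(f^{-1})=-f^{-1}(W_jf)f^{-1}$.
\end{proof}

The next lemma generalizes \cite[Proposition 8.6]{SS}, which is the case $T=I$.

\begin{lemma}\label{lem:transfer}
Let $W$ and $Z$ be lists of $p$ and $p'$ vector fields on $N$ and $N'$. Let $F:N\to N'$ be a $C^1$ map with $dF\,W=(Z\circ F)\,T$, where $T$ is a $p'\times p$ matrix of functions on $N$. Then for $m\in\Z$,
\[
\|f\circ F\|_{m,W}\le K\|f\|_{m,Z},
\]
where $K$ depends only on $m$, $p$, $p'$, and an upper bound for $\|T\|_{m-1,W}$.
\end{lemma}

\begin{proof}
If $\gamma$ is a $W$-curve with control $a$, then $F\circ\gamma$ is a $Z$-curve with control $\tilde a=(T\circ\gamma)a$. Hence $\rho_Z(F(x),F(y))\le\|T\|_\infty\,\rho_W(x,y)$. This settles $m\le0$, except for the second differences in (Z) when $m=0$.

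For these, let $\gamma\in\sP_W(h)$. By \eqref{eq:speed}, each entry of $T\circ\gamma$ has $C^{0,\sigma/2}$ norm at most $\|T\|_{-1,W}$. So $\sum_l\|\tilde a_l\|^2_{C^{0,\sigma/2}}<\lambda^2$, where $\lambda=1+\sqrt{pp'}\,\|T\|_{-1,W}$. The slower curve $r\mapsto F(\gamma(r/\lambda))$ has control $\lambda^{-1}\tilde a(r/\lambda)$, and therefore belongs to $\sP_Z(\lambda h)$. Thus the second difference of $f\circ F$ along $\gamma$ is at most $(\lambda h)^\sigma\|f\|_{0,Z}$.

For $m\ge1$, use induction, \eqref{eq:rec}, Lemma \ref{lem:algebra}(ii), and $W_j(f\circ F)=\sum_lT_{lj}\,(Z_lf)\circ F$.
\end{proof}

\subsection{Comparison with Euclidean Function Spaces}

On a ball we shall work with the norms of the list $\nabla=(\partial_1,\ldots,\partial_n)$, and pass to Euclidean norms only at the end. The proof below combines Marchaud's dyadic argument \cite{Ma} with the comparison between a curve and its chord from \cite[Proposition 8.12]{SS}.

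\begin{lemma}\label{lem:euclid}
Let $m\in\N$ and $0<R\le1$, and take all norms over $B^n(R)$. In \textup{(H)}, $\|f\|_{m,\nabla}\approx\|f\|_{C^{m,\sigma}}$, with constants depending only on $m,n$. In \textup{(Z)},
\[
\|f\|_{\Zy^{m+\sigma}}\lesssim\|f\|_{m,\nabla}\lesssim R^{-1}\|f\|_{\Zy^{m+\sigma}},
\]
with constants depending only on $m,n,\sigma$.
\end{lemma}

\begin{proof}
It suffices to treat $m=0$. We have $\rho_\nabla(x,y)=|x-y|$, and a segment traversed at speed $\frac12$ belongs to $\sP_\nabla$. So only the last inequality needs proof. Let $\|f\|_{\Zy^\sigma}\le1$ and $\theta=\sigma/(1+\sigma/2)<\sigma$. We claim
\begin{equation}\label{eq:marchaud}
|f(x)-f(y)|\lesssim(|x-y|/R)^\theta.
\end{equation}
For $x,x^*\in B^n(R)$, the function $g(r)=f(x+r(x^*-x))-f(x)$ satisfies $|g(1)|\le2$, and $|g(r)|\le\frac12|g(2r)|+r^\sigma$ for $r\le\frac12$. By induction, $|g(2^{-k})|\le(k+2)2^{-k\sigma}\lesssim2^{-k\theta}$. In \eqref{eq:marchaud} we may assume $2^{-k-1}R<|x-y|\le2^{-k}R$ with $k\in\N$. Both $x^*=0$ and $y^*=(2^k-1)(x-y)$ lie in $B^n(R)$, and $x+2^{-k}(x^*-x)=y+2^{-k}(y^*-y)$. Applying the bound on $g$ to both segments proves \eqref{eq:marchaud}.

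Now let $\gamma\in\sP_\nabla(h)$, and let $y$ be the midpoint of $\gamma(0)$ and $\gamma(2h)$. Then $|y-\gamma(0)|\le h$ and
\[
|\gamma(h)-y|=\frac12\left|\int_0^h\big(\gamma'(r)-\gamma'(r+h)\big)\,dr\right|\le h^{1+\sigma/2}.
\]
So the second difference of $f$ along $\gamma$ is at most $h^\sigma+2|f(\gamma(h))-f(y)|\lesssim R^{-1}h^\sigma$.
\end{proof}

\section{Proofs}

Section \ref{sec:ode} contains the two identities on which everything rests; it does not use Proposition \ref{prop:leaf}. Section \ref{sec:main} deduces Theorem \ref{thm:main} from them.

\subsection{A Linear ODE}\label{sec:ode}

Let $W=(W_1,\ldots,W_p)$ be $C^1$ vector fields on a $C^2$ manifold $N$. They need not be independent or span the tangent space. Let $\gamma:[0,1]\to N$ be a $W$-curve with control $a$. Assume that $[W_j,W_k]=\sum_lc_{j,k}^lW_l$ at the points of $\gamma$, with $c_{j,k}^l\circ\gamma$ continuous. Let $c_j$ be the matrix with $(l,k)$ entry $c_{j,k}^l$, and write $a\cdot c=\sum_ja_jc_j$.

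In a chart, $(DW_k)W_j=(DW_j)W_k+[W_j,W_k]$. Hence the matrix $P(r)=W(\gamma(r))$ satisfies
\begin{equation}\label{eq:ode}
P'=\Lambda P+P\,(a\cdot c(\gamma)),\qquad\text{where }\Lambda=\sum_ja_j\,DW_j(\gamma).
\end{equation}
In the next two proofs, uniqueness for linear ODEs is applied successively in finitely many charts covering $\gamma$.

\begin{lemma}\label{lem:transport}
Let $H$ be the (invertible) matrix solving $H'=H\,(a\cdot c(\gamma))$, $H(0)=I$. There are linear isomorphisms $G(r):T_{\gamma(0)}N\to T_{\gamma(r)}N$ such that
\[
W(\gamma(r))=G(r)\,W(\gamma(0))\,H(r).
\]
\end{lemma}

\begin{proof}
Let $G(r)$ be the differential at $\gamma(0)$ of the flow of $x'=W(x)a$ from time $0$ to time $r$. In a chart, $G'=\Lambda G$. So both sides solve \eqref{eq:ode}, and they agree at $r=0$.
\end{proof}

\begin{lemma}\label{lem:dPhi}
Let $\phi(t)=e^{Wt}x$. Fix $t\in\R^p$ such that $\gamma(r)=\phi(rt)$ exists for $0\le r\le1$ and satisfies the assumption above. Put $L_r(t)=-t\cdot c(\phi(rt))$. Then $d\phi(t)=W(\phi(t))\,Q(t)$, where
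\begin{equation}\label{eq:series}
Q(t)=I+\sum_{k=1}^\infty\ \int_{0<r_0<r_1<\cdots<r_k<1}L_{r_k}(t)\cdots L_{r_1}(t)\,dr_0\cdots dr_k .
\end{equation}
\end{lemma}

\begin{proof}
The curve $\gamma$ solves $\gamma'=W(\gamma)t$. Its derivative $J(r)$ with respect to the parameter $t$ solves the variational equation $J'=\Lambda J+P$, $J(0)=0$. Let $S$ solve $S'=I+L_r(t)S$, $S(0)=0$. By \eqref{eq:ode},
\[
(PS)'=\Lambda PS-PL_rS+P(I+L_rS)=\Lambda(PS)+P.
\]
Hence $J=PS$, and $d\phi(t)=J(1)=W(\phi(t))S(1)$. Picard iteration for $S$ gives $S(1)=Q(t)$.
\end{proof}

The $k$th domain of integration in \eqref{eq:series} has volume $1/(k+1)!$.

\subsection{Proof of the main result}\label{sec:main}

Let $c_j$ be the $q\times q$ matrices formed from \eqref{eq:structure}. Let $\iota:\R^n\to\R^q$ be the inclusion of the first $n$ coordinates, so that $V=X\iota$. Put
\[
\mu=\frac q\zeta,\qquad\Gamma=1+\sum_{j\le n}\ \sup_{B_V(x_0,\xi)}|c_j|,\qquad\chi=\min\Big\{\xi,\frac1{6\mu\Gamma}\Big\}.
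\]

\subsubsection{The Frame}

\begin{proof}[Proof of \ref{a}, \ref{b}, and \ref{c}]
Write $X(x_0)=V(x_0)b_0$. Then $b_0\iota=I$. By Cramer's rule and \eqref{eq:zeta}, the entries of $b_0$ are bounded by $\zeta^{-1}$, so $|b_0|\le\mu$.

Given $y\in U$, join $x_0$ to $y$ by a $V$-curve on $[0,1]$ with $\|a\|_\infty<\chi$. This is an $X$-curve in $U$ with control $\iota a$. Apply Lemma \ref{lem:transport} to the list $X$, and set $T=b_0H(1)$. Then
\[
X(y)=G(1)V(x_0)\,T,\qquad V(y)=G(1)V(x_0)\,T\iota.
\]
Since $|H(1)-I|\le e^{\Gamma\chi}-1\le2\Gamma\chi\le1/(3\mu)$, we have $|T\iota-I|\le\frac13$ and $|T|\le\frac43\mu$. So $T\iota$ is invertible and $V(y)$ is injective, which is \ref{a}. Moreover, with $b(y)=(T\iota)^{-1}T$,
\begin{equation}\label{eq:b}
X=Vb\quad\text{and}\quad|b|\le2\mu\qquad\text{on }U.
\end{equation}
The quotient $\bigwedge X_J/\bigwedge X_{J_0}$ is the determinant of the columns of $b$ listed in $J$. It is bounded by $(2\mu)^n$ and equals $1$ for $J=J_0$, which gives \ref{b}.

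If $y\in B_V(x_0,\chi')$, then $e^{Vt}y\in B_V(x_0,\chi')$ for small $t$. By \ref{a} and the inverse function theorem, these points fill a neighborhood of $y$ in $M$. This proves \ref{c}.
\end{proof}

Thus $V$ is a $C^1$ frame on the manifold $U$, and $b$ is uniquely determined and $C^1$. For $j\le n$, taking commutators column by column, we have $[X_j,X]=Xc_j=Vbc_j$. The first $n$ columns give
\begin{equation}\label{eq:chat}
[X_j,V]=V\hat c_j,\qquad\text{where }\hat c_j=b\,c_j\iota.
\end{equation}
On the other hand, $[X_j,X]=[X_j,Vb]=V(X_jb+\hat c_jb)$. Therefore
\begin{equation}\label{eq:db}
X_jb=b\,c_j-b\,c_j\iota\,b,\qquad j\le n.
\end{equation}

\subsubsection{The Chart}

The map $\Phi$ is $C^1$ from $B^n(7\eta_1)$ to $U$. By \eqref{eq:chat}, Lemma \ref{lem:dPhi} applies to the list $V$ on $U$. It gives
\begin{equation}\label{eq:dPhi}
d\Phi=(V\circ\Phi)\,Q,\qquad\text{with $Q$ as in \eqref{eq:series} and }L_r(t)=-t\cdot\hat c(\Phi(rt)).
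\end{equation}
Here $|L_r(t)|\le2\mu\Gamma\chi\le\frac13$. Hence $Q(0)=I$, and on $B^n(7\eta_1)$,
\begin{equation}\label{eq:Q}
|Q-I|\le\sum_{k\ge1}\frac{3^{-k}}{(k+1)!}\le\frac13,\qquad|Q^{-1}-I|\le\frac12.
\end{equation}
So $\Phi$ is a local $C^1$ diffeomorphism on $B^n(7\eta_1)$. The vector fields $Y_j=\Phi^*X_j$ are the columns of the matrix
\begin{equation}\label{eq:Y}
Y=Q^{-1}(b\circ\Phi),\qquad\text{and}\qquad Y_{J_0}=Y\iota=Q^{-1},\qquad|Y|\le3\mu=\kappa^{-1}.
\end{equation}
As $A$ is the transpose of $Q^{-1}-I$, this proves \ref{d} and \ref{g}.

The map $\Phi$ locally conjugates the equation $u'=Y(u)a$ to $x'=X(x)a$. So local existence, uniqueness, and continuous dependence hold for the former, although so far we know only that $Y$ is continuous.

\begin{proof}[Proof of \ref{f}]
Let $0<R\le\eta_1$ and $\|a\|_\infty<\kappa R$. The solution of $u'=Y(u)a$, $u(0)=0$, has speed at most $\kappa^{-1}\|a\|_\infty<R$. It therefore exists on $[0,1]$ and stays in $B^n(R)$. By uniqueness, $\Phi\circ u$ is the $X$-curve from $x_0$ with control $a$. This proves the first inclusion in
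\[
B_X(x_0,\kappa R)\subseteq\Phi(B^n(R))\subseteq B_V(x_0,R)\subseteq B_X(x_0,R),
\]
and the others hold by definition. Taking $R=\xi_1$ and $R=\eta_1$ gives \ref{f}.
\end{proof}

\begin{lemma}\label{lem:inj}
$\Phi$ is injective on $\Omega$.
\end{lemma}

\begin{proof}
Suppose $u_1,u_2\in\Omega$ and $\Phi(u_1)=\Phi(u_2)=z$. For $v\in B^n(4\eta_1)$, the solution of $u'=Q(u)^{-1}v$, $u(0)=u_1$, has speed at most $\frac32|v|<6\eta_1$. It therefore exists in $B^n(7\eta_1)$ for $0\le r\le1$, and $\Phi(u(r))=e^{rVv}z$. In particular, $V$ satisfies $\sC(z,4\eta_1,U)$.

The endpoint $\Psi(v)=u(1)$ is continuous in $v$, and \eqref{eq:Q} gives $|\Psi(v)-u_1-v|\le\frac12|v|$. So $v\mapsto v+u_2-\Psi(v)$ maps the closed ball of radius $2|u_2-u_1|<4\eta_1$ about $0$ into itself. By Brouwer's theorem it has a fixed point $v$. Then $\Psi(v)=u_2$, and so $e^{Vv}z=z$. Since $4\eta_1\le\delta_0$ and $V(z)$ is injective, $v=0$. Hence $u_2=\Psi(0)=u_1$.
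\end{proof}

\subsubsection{Regularity}

Fix a scale as in Section \ref{sec:revisited}. Write $\lesssim_{(m_1,m_2)}$ for $\lesssim_{\Had{m_1,m_2,\sigma}}$ in (H), and for $\lesssim_{\Zad{m_1+\sigma,m_2+\sigma}}$ in (Z). An estimate of this form remains true when $m_1$ or $m_2$ is increased. Norms for the list $V$ are over $U$, and all others are over $\Omega$.

\begin{prop}\label{prop:reg}
For $m\in\Z$ and $j\le n$,
\begin{gather}
\|b\|_{m,V}\lesssim_{(m-1,m-1)}1,\qquad\|\hat c_j\|_{m,V}\lesssim_{(m,m-1)}1,\label{eq:r1}\\
\|f\circ\Phi\|_{m,\nabla}\lesssim_{(m-1,m-2)}\|f\|_{m,V},\label{eq:r2}\\
\|Q\|_{m,\nabla}\lesssim_{(m,m-1)}1.\label{eq:r3}
\end{gather}
\end{prop}

\begin{proof}
For $m\le-2$ all the norms are supremum norms, and the estimates follow from \eqref{eq:b} and \eqref{eq:Q}. Assume them for $m-1$.

By \eqref{eq:db} and Lemma \ref{lem:algebra}(i) and (ii),
\[
\|b\|_{m,V}\lesssim\|b\|_{m-1,V}+\big(\|b\|_{m-1,V}+\|b\|_{m-1,V}^2\big)\sum_{j\le n}\|c_j\|_{m-1,V}\lesssim_{(m-1,m-1)}1.
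\]
The entries of $c_j\iota$ are the $c_{j,k}^l$ with $k\le n$, so the bound for $\hat c_j=b\,c_j\iota$ follows from Lemma \ref{lem:algebra}(ii). This proves \eqref{eq:r1}.

By \eqref{eq:dPhi}, Lemma \ref{lem:transfer} applies with $F=\Phi$, $W=\nabla$, $Z=V$, and $T=Q$. Together with \eqref{eq:r3} for $m-1$, it gives \eqref{eq:r2}.

It follows that $\|\hat c_j\circ\Phi\|_{m,\nabla}\lesssim_{(m,m-1)}1$. Composition with $t\mapsto rt$ is bounded in $\|\cdot\|_{m,\nabla}$, uniformly in $r\in[0,1]$, by Lemma \ref{lem:transfer} with $T=rI$. Also $\|t_j\|_{m,\nabla}\lesssim1$, by Lemma \ref{lem:algebra}(i). Hence
\[
\ell:=\sup_{0\le r\le1}\|L_r\|_{m,\nabla}\lesssim_{(m,m-1)}1.
\]
The integrands in \eqref{eq:series}, and their $t$-derivatives of order at most $m$, are bounded and jointly continuous, so we may differentiate under the integrals. The norm is a finite sum of suprema of absolute values of linear expressions in the values of a function and its derivatives, so Minkowski's inequality applies to it. With $K\ge1$ the constant in Lemma \ref{lem:algebra}(ii), the series therefore converges in norm, and
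\[
\|Q\|_{m,\nabla}\le\sum_{k\ge0}\frac{(K\ell)^k}{(k+1)!}\le e^{K\ell}.
\]
This is \eqref{eq:r3}.
\end{proof}

\begin{proof}[Proof of \ref{e}]
Take the scale (H) with $\sigma=0$, whose norms are equivalent to the $C^m$ norms. By hypothesis, the norms on which $\lesssim_{(1,0)}$ depends are finite. So $Q$ is $C^1$ by \eqref{eq:r3}, and $\Phi$ is $C^2$ on $\Omega$ by \eqref{eq:dPhi}. It is a local diffeomorphism, and it is injective by Lemma \ref{lem:inj}.
\end{proof}

In particular, the $Y_j$ are $C^1$ on $\Omega$, and $\Phi^*$ preserves commutators. By Lemma \ref{lem:euclid} with $R=\eta_1$, it suffices to prove the remaining estimates with $\|\cdot\|_{m,\nabla}$ in place of the Euclidean norms. This is the only source of the factor $\eta_1^{-1}$ in \ref{k}.

\begin{proof}[Proof of \ref{h}, \ref{i}, \ref{j}, and \ref{l}]
Item \ref{l} is \eqref{eq:r2}. Pulling back \eqref{eq:b} and \eqref{eq:chat}, we see that $b_k^l$ and $\tilde c_{j,k}^l$ are the entries of $b\circ\Phi$ and $\hat c_j\circ\Phi$. So \ref{i} and \ref{j} follow from \eqref{eq:r1} and \eqref{eq:r2}; the case $m=1$, $\sigma=0$ of (H) gives $b_k^l\in C^1(\Omega)$. By \eqref{eq:Q}, \eqref{eq:r3}, and Lemma \ref{lem:algebra}(iii), $\|Q^{-1}\|_{m,\nabla}\lesssim_{(m,m-1)}1$. Now \eqref{eq:Y} gives
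\begin{equation}\label{eq:Yreg}
\|Y\|_{m,\nabla}\lesssim_{(m,m-1)}1,\qquad m\in\Z,
\end{equation}
which is \ref{h}.
\end{proof}

\begin{proof}[Proof of \ref{k}]
We claim that for all $m\in\Z$,
\[
\|f\|_{m,\nabla}\lesssim_{(m-1,m-2)}\|f\|_{m,Y_{J_0}}\le\|f\|_{m,Y}\lesssim_{(m-1,m-2)}\|f\|_{m,\nabla}.
\]
The middle inequality holds by definition. The other two come from Lemma \ref{lem:transfer}, with $F$ the identity map of $\Omega$. For the first, $\nabla=Y_{J_0}Q$, so $T=Q$, and \eqref{eq:r3} bounds $\|Q\|_{m-1,\nabla}$. For the last, $T$ is the matrix $Y$, and we use induction on $m$, the case $m\le-2$ being trivial. The inequality for $m-1$ and \eqref{eq:Yreg} give $\|Y\|_{m-1,Y}\lesssim_{(m-1,m-2)}1$, which is the bound that Lemma \ref{lem:transfer} requires.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\appendix

\section{\texorpdfstring{Proof of Proposition \ref{prop:leaf}}{The leaf}}\label{app}

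For $y\in M$, let $D_y\subseteq T_y\fM$ be the range of $X(y)$. Each $y\in M$ is joined to $x_0$ by an $X$-curve in $M$, along which the $c_{j,k}^l$ are continuous. By Lemma \ref{lem:transport}, $\dim D_y=n$.

Fix $x\in M$ and an $n$-dimensional subspace $E\subseteq\R^q$ on which $X(x)$ is injective. On a small ball about $0$ in $E$, the map $t\mapsto e^{Xt}x$ is a $C^1$ embedding into $\fM$, with image $\Sigma\subseteq M$. Lemma \ref{lem:dPhi} gives $T_y\Sigma\subseteq D_y$ for $y\in\Sigma$, and equality follows by counting dimensions.

After shrinking $\Sigma$, write it in a chart as a $C^1$ graph $y''=g(y')$, with $y'\in\R^n$. Split the matrix of $X|_E$ accordingly into blocks $X'$ and $X''$, so that $X'$ is invertible near $x$. Since $X$ is tangent to $\Sigma$,
\[
Dg(y')=\big(X''(X')^{-1}\big)(y',g(y')).
\]
The right side is $C^1$, so $g$ is $C^2$. Thus $\Sigma$ is an embedded $C^2$ submanifold of $\fM$, and the $X_j$ restrict to $C^1$ vector fields on $\Sigma$ which span its tangent spaces.

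Let $y\in\Sigma$, and let $O$ be a neighborhood of $y$ in $\Sigma$. If $\delta$ is small and $\|a\|_\infty<\delta$, then $\gamma'=X(\gamma)a$, $\gamma(0)=y$, can be solved on $[0,1]$ inside $O$. By uniqueness in $\fM$, $B_X(y,\delta)\subseteq O$. Conversely, $t\mapsto e^{Xt}y$ is a submersion into $\Sigma$ at $0\in\R^q$, so every $B_X(y,\delta)$ contains a neighborhood of $y$ in $\Sigma$. Hence $\Sigma$ is open in $M$, and its topology is that of $\rho_X$.

The sets $\Sigma$ cover $M$, and any two meet in a set which is open in both. The $C^2$ structure of an embedded submanifold is unique, so their charts are compatible and form the required atlas. Any other structure as in the proposition agrees with this one, because an immersion is locally an embedding. \qed

\end{document}
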